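# Exact Threshold and Phase Transitions of the Bond-Ordering Model for Glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** The bond-ordering model of Davatolhagh and Patton is a $q$-state clock model on the square lattice in which only the fraction $p$ of bonds lowest in energy is occupied. Their simulations at $q=8$, $p=0.6$ suggested that bonds can order while the structure does not. We decide this question in the thermodynamic limit for every $q$. Structural order is absent at all temperatures if and only if $p\le p_*(q)$, an explicit number equal to $0.5552$ for $q=8$. Below this threshold correlations decay exponentially at every temperature, yet the system passes through true phase transitions. At the last of them the specific heat drops to zero, and the system reaches its ground-state energy with extensive entropy. The simulated concentration lies just above the threshold, and there structural order sets in through a first-order transition at $k_BT=0.2182\,J$.

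## I. Introduction

Whether a thermodynamic singularity can lie behind glass formation is an old question. Explanations have invoked the loss of configurational entropy [1], the competition between local bond order and crystalline order [2], and the slow motion of mobile bonds [3]. A thermodynamic explanation has to show that a system can change sharply while its structure remains disordered.

Davatolhagh and Patton [4] proposed a simple lattice model for this purpose. Atomic displacements are clock variables, and a limited supply of electrons occupies the bonds of lowest energy. On lattices of up to $50^2$ sites, with eight displacements and 60% of the bonds occupied, they found peaks in the specific heat and in a bond susceptibility near $k_BT=0.9\,J$, with no sign of structural order. The idea was later developed phenomenologically [5]. These studies leave open whether the bond ordering is a phase transition or a crossover, and whether the disorder survives in the infinite system. We know of no analytic treatment of the model.

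The closest exact results concern annealed dilution. There a constraint on the bond concentration maps the system onto a pure model with a renormalized coupling [6], and can produce phase separation [7]. We use the same general idea. The new feature here is that the electrons fill discrete levels in order of energy. Their Fermi level is therefore pinned to one level after another, and each pinning or release is a singularity.

In this article we find the exact concentration below which the structure never orders. We prove that sharp transitions occur below that concentration, and we derive the jumps of the response functions. The graphical tools we use are due to others [8–10]. The main new steps are a reduction to a cut-off cosine interaction, and a counting inequality that excludes structural order all the way up to the threshold. No simulation is involved.

Sec. II collects the known results that we need. The Hamiltonian is given in Sec. III and the quantities of interest in Sec. IV. Sec. V contains the derivations and results, and Sec. VI a summary.

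## II. Theoretical Background

Place variables $s_i\in\mathbb Z_q$ on an $L\times L$ torus with $M=2L^2$ bonds. Let $\Delta_b$ be their difference across bond $b$. The distance $|\Delta|$ on $\mathbb Z_q$ runs from $0$ to $\ell=\lfloor q/2\rfloor$. For an even function $V(\Delta)$ put

$$\Phi(V)=\lim_{L\to\infty}\frac1M\ln\sum_s e^{\sum_bV(\Delta_b)} .$$

For a translation-invariant state $\nu$, let $\sigma(\nu)$ be the entropy per bond, and let $\nu(f)$ be the mean of $f(\Delta_b)$, averaged over the two bond directions. The variational principle [11] states that

$$\Phi(V)=\max_\nu\,[\sigma(\nu)+\nu(V)] .\tag{1}$$

The maximizers are the translation-invariant Gibbs states. The right derivative of $\Phi$ in a direction $f$ is the largest value of $\nu(f)$ among them.

The curvature of $\Phi$ along any nonconstant $f$ is bounded below by a positive constant, locally in $V$. To see this, condition on one sublattice, which makes the remaining variables independent. Each of them has four equal neighbors with probability bounded away from zero. It then contributes a positive amount to the variance of $\sum_bf(\Delta_b)$.

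The choice $V=K\mathbf 1[\Delta=0]$ is the Potts model. We write $\Phi_P(K)$ for its pressure and $u(K)$ for the probability that two neighbors agree. We use four known results.

**(a)** Consider the random-cluster model with weight $v$ per open bond and $Q\ge1$ per cluster. If $v^2<Q$, the probability that the center of a wired box is connected to its boundary decays exponentially with the size of the box. The Potts transition is at $K_c=\ln(1+\sqrt q)$ [12].

**(b)** Every Potts Gibbs state is a mixture of the free state and the $q$ ordered states [13]. The state is unique for $K<K_c$. At $K_c$ the free state has no long-range order. For $K>K_c$ every state is a mixture of the ordered ones. Their magnetization $m(K)$ is positive for $K>K_c$, and at $K_c$ it is positive exactly when $q>4$ [14].

**(c)** At $K_c$ the free and ordered values of $u$ are

$$u_\mp=\tfrac12\,(1+q^{-1/2})(1\mp\Lambda).\tag{2}$$

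Here $\Lambda=0$ for $q\le4$. For $q>4$, with $2\cosh\theta=\sqrt q$,

$$\Lambda=\tanh\frac\theta2\prod_{n\ge1}\tanh^2n\theta,\qquad m(K_c)=\prod_{n\ge1,\ 4\nmid n}(1-e^{-2n\theta}).\tag{3}$$

These formulas are Baxter's [15], and were recently proved rigorously by D'Alimonte [16]. Apart from the jump at $K_c$, the function $u$ increases continuously and strictly from $1/q$ to $1$.

**(d)** A model is *weakly mixing* if, in any finite region, a change of boundary condition alters the law of the variables in a set $B$ by at most $\sum_{i\in B}C_0e^{-d_i/\xi_0}$ in total variation. Here $d_i$ is the distance from $i$ to the boundary. The Gibbs state is then unique and its correlations decay exponentially. In two dimensions weak mixing implies complete analyticity on squares [17], so that $\Phi$ is analytic in all the couplings near $V$.

## III. Model Hamiltonian

Set $J=k_B=1$ and $\beta=1/T$. Let $\hat{\mathbf R}_i$ be the unit vector at angle $2\pi s_i/q$. The overlap across a bond is $x=\cos(2\pi\Delta/q)$. It takes the values $1=x_0>x_1>\dots>x_\ell$, which we call levels, and we put $\gamma=1-x_1$.

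In Ref. [4] the bonds are sorted by energy at every step and filled in that order. The Hamiltonian is thus

$$H=-\max\Big\{\sum_b(1+x_b)\,n_b:\ n_b\in\{0,1\},\ \sum_bn_b=\lfloor pM\rfloor\Big\}.\tag{4}$$

We study its equilibrium distribution for $q\ge2$ and $1/q<p<1$.

Write $y_+=\max(y,0)$. The sum of the $n$ largest of the numbers $x_b$ equals $\min_c[nc+\sum_b(x_b-c)_+]$, the minimum being attained at the $n$th largest. If $\hat\nu$ denotes the empirical distribution of the bond levels, it follows that

$$\frac HM=-p-E(\hat\nu)+O(M^{-1}),\qquad E(\nu)=\min_c\big[pc+\nu\big((x-c)_+\big)\big].\tag{5}$$

The function $E$ is concave and continuous. A number $c$ attains the minimum exactly when

$$\nu(x>c)\le p\le\nu(x\ge c).\tag{6}$$

## IV. Some New Definitions

### A. Fermi Level

For each $c$ we introduce an *auxiliary model* with nearest-neighbor weight

$$w(\Delta)=\exp[\beta(x-c)_+],$$

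and we define

$$F(\beta,c)=\beta p(1+c)+\Phi\big(\beta(x-c)_+\big).\tag{7}$$

This is convex in $c$. It decreases for $c<x_\ell$, increases for $c>1$, and is strictly convex in between by Sec. II. It therefore has a unique minimizer $c(\beta)$, continuous in $\beta$, which we call the *Fermi level*. The Fermi level is *pinned* when it equals one of the $x_k$, and lies in a *gap* otherwise.

For $x_\ell\le c<1$ we write $w_k$ for the weight at $|\Delta|=k$, and

$$v=w-1,\qquad S=\sum_{\Delta\in\mathbb Z_q}v(\Delta),\qquad A=\{\Delta:x>c\}.$$

The pair $(\beta,c)$ is called *subcritical* if

$$v_0S<q.\tag{8}$$

For $c\ge x_1$ the auxiliary model is exactly the Potts model with $K=\beta(1-c)$, and Eq. (8) reads $K<K_c$.

### B. Structural Order and Bond Susceptibility

A *limit state* is a subsequential limit, as $L\to\infty$, of the equilibrium distributions of Eq. (4). We say that there is *structural order* if the correlation $G(j)=\langle\hat{\mathbf R}_0\cdot\hat{\mathbf R}_j\rangle$ in some limit state fails to tend to zero as $|j|\to\infty$.

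If there is no such order, the structural magnetization $m_s=\langle|L^{-2}\sum_i\hat{\mathbf R}_i|^2\rangle^{1/2}$ of Ref. [4] tends to zero. Indeed, by convexity it is bounded by the same expression for a fixed block, which is small when the block is large.

Let $\psi=\lim M^{-1}\ln Z_L$, where $Z_L$ is the partition function of Eq. (4). The specific heat per bond is $C=\beta^2\partial_\beta^2\psi$. For an even bond observable $f$, we add $h\sum_bf(\Delta_b)$ to $-\beta H$ and define the susceptibility $\chi_f=\beta\,\partial_h^2\psi$ at $h=0$. The components of the bond magnetization of Ref. [4] correspond to $f=\cos\pi x$ and $f=\sin\pi x$.

### C. Freezing Temperature and Threshold

Let $K(p)$ be the unique coupling at which some Potts Gibbs state has $u=p$. In particular $K(p)=K_c$ for $u_-\le p\le u_+$. We define

$$T_f=\frac{1-\cos(2\pi/q)}{K(p)},\qquad p_*(q)=u_-=\tfrac12\,(1+q^{-1/2})(1-\Lambda).\tag{9}$$

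## V. Exact Analysis: Procedure and Results

Parts A–D set up the method, and parts E–H give the results.

### A. Reduction to the Auxiliary Model

*We have $\psi=F(\beta,c(\beta))$. Every limit state is a Gibbs state of the auxiliary model at $c=c(\beta)$ and obeys Eq. (6).*

Eq. (5) immediately gives $\limsup M^{-1}\ln Z_L\le F(\beta,c)$ for every $c$.

For the reverse bound take $c=c(\beta)$. The right and left derivatives of $F$ there are

$$\beta\,[p-\min_\nu\nu(x>c)]\ge0,\qquad\beta\,[p-\max_\nu\nu(x\ge c)]\le0,$$

where $\nu$ runs over the translation-invariant Gibbs states of the auxiliary model. Hence one such state satisfies the first inequality of Eq. (6), and another satisfies the second. On the segment joining them, the two inequalities define nonempty closed sets that cover the segment. Some Gibbs state $\nu$ therefore satisfies both.

As a trial distribution, tile the torus with independent copies of $\nu$ restricted to a large block. The empirical distribution $\hat\nu$ concentrates near that of $\nu$. Letting first $L$ and then the block size diverge, the Gibbs variational inequality gives

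$$\liminf M^{-1}\ln Z_L\ge\sigma(\nu)+\beta p+\beta E(\nu)=F(\beta,c).$$

This proves the formula for $\psi$.

Now let $\nu$ be any limit state. Upper semicontinuity of the entropy and concavity of $E$ give the first inequality in

$$\psi\le\sigma(\nu)+\beta p+\beta E(\nu)\le\sigma(\nu)+\beta p(1+c)+\beta\nu\big((x-c)_+\big)\le F(\beta,c).$$

Since the two ends are equal, all three inequalities are equalities. The second yields Eq. (6), and the third shows by Eq. (1) that $\nu$ is a Gibbs state.

Note that $c(\beta)<1$, because at $c=1$ the auxiliary state is uniform and $\nu(x\ge1)=1/q<p$. The argument is unchanged if the field $h$ is included.

### B. Bond Labels

Following Refs. [8,9], we expand

$$w(\Delta)=\sum_{k=0}^{\ell}a_k\mathbf 1[\,|\Delta|\le k\,],\qquad a_k=w_k-w_{k+1}\ge0\ \ (k<\ell),\qquad a_\ell=1 .$$

Each bond thus acquires a label $k$ and a constraint $|\Delta|\le k$. Given the labels, the configuration $s$ is uniform among those obeying the constraints. We call a bond *rigid* if its label is $0$, and *open* if its label is less than $\ell$. A closed bond imposes no constraint.

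*On a finite graph with given labels and no boundary condition, the law of $s_j-s_i$ is even and nonincreasing in $|s_j-s_i|$.*

This is known [9,10], and the proof is short. Fix $s_i=0$ and $k<\ell$, and let $\tau(s)=2k+1-s$. The axis of this reflection separates $0$ from $k+1$. Call a bond *binding* if reflecting just one of its ends would violate its constraint. Both ends of a binding bond lie strictly on the same side of the axis. Hence, if $s_j=k+1$, the binding cluster of $j$ does not contain $i$. Reflecting this cluster respects all constraints, sends $s_j$ to $k$, and preserves the set of binding bonds. The map is therefore injective, which proves the claim.

Now fix all labels except that of one bond, and let $\rho$ be the law of its difference when it is unconstrained. The bond is open with probability $\rho(v)/\rho(w)$, where $\rho(v)$ and $\rho(w)=1+\rho(v)$ denote means. It is rigid with probability $a_0\rho(\Delta=0)/\rho(w)$. Since $\rho$ and $v$ are both nonincreasing, $\rho(v)\ge S/q$ and $\rho(w)\le(q+S)\rho(\Delta=0)$. Therefore, whatever the other labels,

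$$\mathrm P(\text{open})\ge\frac S{q+S},\qquad\mathrm P(\text{rigid})\ge t\equiv\frac{v_0-v_1}{q+S}.\tag{10}$$

### C. A Criterion for Disorder

*A subcritical auxiliary model is weakly mixing.* The argument is the random-cluster comparison of Alexander and Chayes [8].

Take a finite region with any boundary condition, and put $Q=qv_0/S\ge1$. Given the other labels, a bond is open with probability at most $v_0/(1+v_0)$. Suppose that its ends are not joined by other open bonds, with the boundary counted as one site. Then one of the two clusters can be rotated freely, so $\rho$ is uniform and the probability is $S/(q+S)=v_0/(Q+v_0)$.

These two values are the conditional probabilities of the wired random-cluster model with weights $v_0$ and $Q$. By Holley's inequality [18], that model dominates the open bonds. Eq. (8) is precisely the condition $v_0^2<Q$ of (a).

To compare two boundary conditions, explore the boundary cluster of the dominating model one bond at a time. Couple the three systems so that a bond closed in the dominating model is closed in the other two. When the exploration stops, the remaining sites are cut off by closed bonds, so their law is the same for both boundary conditions. The two laws on a set $B$ thus differ by at most the probability that the boundary cluster reaches $B$. By (a), this is weak mixing.

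### D. A Counting Inequality

Let $P_A$ be the probability that a given bond has $\Delta\in A$ in the auxiliary model on a torus with $L\ge4$.

*For $q\ge4$ and $x_\ell\le c<x_1$,*

$$\frac{P_A}{1-P_A}\ge\frac{3+S+2qw_0t^3}{q-3}.\tag{11}$$

Delete the bond, and let $\rho$ be the law of the difference between its ends. The law with the bond present is proportional to $w\rho$.

The ends are joined by two disjoint paths of three bonds. By Eq. (10), at least one path is entirely rigid with probability $\kappa\ge1-(1-t^3)^2$, and then $\Delta=0$. In all other cases the conditional law of $\Delta$ is nonincreasing. Since $A$ contains $0$ and $\pm1$,

$$\rho(w\mathbf 1_A)\ge\kappa w_0+(1-\kappa)\frac{3+S}q,\qquad\rho(w\mathbf 1_{A^c})\le(1-\kappa)\frac{q-3}q .$$

Eq. (11) follows from $\kappa/(1-\kappa)\ge2t^3$.

Such bounds locate the Fermi level. The finite-volume version of $F$ has right derivative $\beta(p-P_A)$ with respect to $c$. Suppose that $P_A$ exceeds $p$, uniformly in $L$, at $c$ and slightly above it. Then $F$ decreases there, and convexity gives $c(\beta)>c$. We call this the *exclusion rule*.

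### E. Freezing

*For every $p$ and all $T<T_f$, the energy per bond has its ground-state value $-2p$, the specific heat vanishes, and the entropy per bond is positive. For $T>T_f$ the energy is strictly higher.*

For $T<T_f$, the point $c=1-K(p)/\beta$ lies between $x_1$ and $1$. The auxiliary model there is the Potts model at $K(p)$, which has a state obeying Eq. (6). This point is therefore the Fermi level, and

$$\psi=2p\beta+\Phi_P(K(p))-pK(p).\tag{12}$$

The energy is $-2p$. The entropy is $\Phi_P(K(p))-pK(p)$, which is at least $(1-p)K(p)>0$.

For $T>T_f$ every limit state has $\nu(x=1)<p$. If $c\ge x_1$, this holds because $\beta(1-c)\le\beta\gamma<K(p)$. If $c<x_1$, it holds because $\nu(x=1)<\nu(x>c)\le p$. Hence $E(\nu)<p$, and the energy exceeds $-2p$.

### F. The Threshold for Structural Order

*Structural order is absent at all temperatures if and only if $p\le p_*(q)$. For $p<p_*$ the Fermi level is subcritical at every temperature, so the limit state is unique and its correlations decay exponentially. For $p>p_*$ there is structural order at every $T<T_f$.*

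**Concentrations above the threshold.** For $T<T_f$, a limit state is a Potts state at $K(p)\ge K_c$ with $u=p$. By (b), it gives the ordered states a total weight $\lambda$. This weight is $1$ if $p\ge u_+$, and otherwise it is fixed by the value of $u$:

$$\lambda=\frac{p-u_-}{u_+-u_-}>0,\qquad\lim_{|j|\to\infty}G(j)=\lambda\,m(K(p))^2>0.\tag{13}$$

**Concentrations $p\le p_*$, Fermi level $c\ge x_1$.** A limit state is now a Potts state with $u\le p\le u_-$. Either $K<K_c$, or else $p=p_*$ and the state is the free state at $K_c$. Neither is ordered. For $q\le3$ this is the only case, since $x_1=x_\ell$.

**Concentrations $p\le p_*$, Fermi level $c<x_1$.** We show that if $v_0S\ge q$, the right side of Eq. (11) strictly exceeds $p_*/(1-p_*)$. That side is continuous in $c$, so the exclusion rule then forbids such a Fermi level.

Put $r=\sqrt q$ and $S=r+\delta$. Since $S\ge v_0+2v_1>v_0$ and $v_0S\ge q$, we have

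$$\delta>0,\qquad v_0\ge r-\delta,\qquad v_0-v_1\ge\tfrac12(3v_0-S)\ge r-2\delta.\tag{14}$$

For $q=4$ and $5$, Eq. (11) already gives $P_A>(r+3)/(q+r)$. This is at least $(r+1)/2r\ge p_*$, because $r^2\le5$.

For $q\ge6$ we prove the two inequalities

$$\delta+2qw_0t^3>0.55,\qquad p_*\le\frac{r+3.55}{q+r+0.55}.\tag{15}$$

By the first, the right side of Eq. (11) exceeds $(r+3.55)/(q-3)$. By the second, this is at least $p_*/(1-p_*)$.

The first inequality needs proof only for $\delta\le0.55$. Using Eq. (14) and $r\ge\sqrt6$,

$$2qw_0t^3\ge\frac{2r^2}{(r+1)^2}\Big(1-\frac\delta{r+1}\Big)\Big(1-\frac{2\delta}r\Big)^3\Big(1+\frac\delta{r^2+r}\Big)^{-3}$$

$$\ge(1-0.29\delta)(1-0.82\delta)^3(1-0.12\delta)^3\ge(1-1.1\delta)^3 .$$

The last step uses $1-0.29\delta\ge(1-0.16\delta)^3$. For $z\ge0$, the cubic $z^3$ lies above its tangent at $z=0.55$, which is $0.9075z-0.33275$. Taking $z=1-1.1\delta$ gives $\delta+(1-1.1\delta)^3>0.57$, as required.

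For the second inequality put $\xi=e^{-\theta}$, so that $r=\xi+1/\xi$ and $\xi<0.52$. Gauss's identity gives

$$\prod_{n\ge1}\tanh n\theta=\sum_{n\in\mathbb Z}(-1)^n\xi^{2n^2}\ge1-2\xi^2>0 .$$

Together with $\tanh(\theta/2)=(1-\xi)/(1+\xi)$, Eqs. (2) and (3) yield

$$p_*\le\xi\,\frac{1+3\xi+\xi^2-2\xi^3-2\xi^4+2\xi^6}{1+\xi+\xi^2+\xi^3}.$$

The bound to be reached is

$$\frac{r+3.55}{q+r+0.55}=\xi\,\frac{1+3.55\xi+\xi^2}{1+\xi+2.55\xi^2+\xi^3+\xi^4}.$$

Subtract the former right side from the latter, multiply by both denominators, and divide by $\xi^2$. The result is

$$(2\xi^2+0.5\xi-0.65)^2+(0.5\xi-0.35)^2+0.1\xi^4+0.005+\xi^5(4.1+2\xi-3.1\xi^2-2\xi^3-2\xi^4),$$

which is positive for $\xi<0.52$. This proves Eq. (15). The Fermi level is therefore subcritical, and part C completes the proof.

### G. Transitions without Structural Order

*Let $p<p_*$, and suppose that $(2k-1)/q<p<(2k+1)/q$ for an integer $k$. Then $\psi$ is analytic in $\beta$ except at finitely many transitions, and there are at least $2k-1$ of them. They are the points where the Fermi level becomes pinned or is released.*

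By parts C and F and result (d), $\Phi$ is analytic near every interaction that occurs. Write $\Gamma(f,g)$ for its second derivative in the directions $f$ and $g$. This is the covariance per bond of $\sum_bf$ and $\sum_bg$. While $c(\beta)$ is in a gap, $\partial_c^2F>0$, and the implicit function theorem makes $\psi$ analytic.

Suppose instead that $c(\beta_0)=x_j$. Consider the two probabilities $\nu(x>x_j)<\nu(x\ge x_j)$ in the auxiliary model with $c=x_j$. Both are analytic in $\beta$ near $\beta_0$, and the level is pinned exactly when $p$ lies between them. If $p$ lies strictly between them at $\beta_0$, then $\psi=F(\beta,x_j)$ is analytic nearby.

Otherwise exactly one of the two equals $p$ at $\beta_0$. Call the corresponding set of differences $D$, and its probability $\alpha(\beta)$. With $Y=(x-x_j)_+$ and $\mu=\beta(c-x_j)$, define

$$\tilde F(\beta,h,\mu)=p\,[\beta(1+x_j)+\mu]+\Phi(\beta Y+hf-\mu\mathbf 1_D).$$

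The pinned and gap branches of $\psi$ are

$$\psi_{\rm pin}=\tilde F(\beta,h,0),\qquad\psi_{\rm gap}=\min_\mu\tilde F(\beta,h,\mu).$$

Both are analytic near $\beta_0$, and at $h=0$ we have $\psi_{\rm gap}<\psi_{\rm pin}$ wherever $\alpha\ne p$.

The analytic function $\alpha-p$ either vanishes identically or has a fixed sign on each side of $\beta_0$. If it does not change sign, a single branch applies on both sides. If it changes sign, $\psi$ passes from one branch to the other and cannot be analytic. The transitions are thus isolated.

For small $\beta$ the auxiliary state is nearly uniform, so the Fermi level is pinned at $x_k$. For $T<T_f$ it lies in the gap above $x_1$. The transitions are therefore confined to a compact interval of $\beta$ and are finite in number. Each one connects a level with an adjacent gap, so at least $2k-1$ are needed. This proves the statement.

The energy is continuous at each transition. To obtain the second derivatives, note that eliminating $\mu$ subtracts $\tilde F_{a\mu}\tilde F_{b\mu}/\tilde F_{\mu\mu}$ from $\tilde F_{ab}$, for $a,b\in\{\beta,h\}$. The jumps are therefore

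$$C_{\rm pin}-C_{\rm gap}=\beta^2\frac{\Gamma(Y,\mathbf 1_D)^2}{\Gamma(\mathbf 1_D,\mathbf 1_D)},\qquad\chi_{f,\rm pin}-\chi_{f,\rm gap}=\beta\,\frac{\Gamma(f,\mathbf 1_D)^2}{\Gamma(\mathbf 1_D,\mathbf 1_D)}.\tag{16}$$

This is the form familiar from the freezing of a single order parameter, for which the Prigogine–Defay ratio is unity [19]. Here it holds in full equilibrium.

Since $\Gamma(Y,\mathbf 1_D)=d\alpha/d\beta$, the jump in $C$ can vanish only if $p$ is a critical value of one of the analytic functions $\alpha$. There are at most countably many such values.

At the level $x_1$ the jump never vanishes. There $\alpha$ equals $u$ or, for $q\ge4$, $u+2(1-u)/(q-1)$, evaluated at $K=\beta\gamma$, and both have positive derivative. In particular, on cooling through $T_f$ the specific heat drops from $K(p)^2u'(K(p))$ to zero.

For $q=8$, Eq. (9) gives $p_*=0.5552$. Every concentration $3/8<p<p_*$ thus has at least three transitions and no structural order. Two of them lie at $T_f=\gamma/K(p)$ and at

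$$T_2=\gamma\big/K\big((7p-2)/5\big).\tag{17}$$

### H. The Simulated Case

We now take $q=8$ and $p=0.6$. Eqs. (2) and (3) give $u_-=0.5552$, $u_+=0.7984$ and $m(K_c)=0.7998$, so $p$ lies in the coexistence interval.

*At low temperature the system is structurally ordered. The order appears through a first-order transition at*

$$T_f=\frac{1-2^{-1/2}}{\ln(1+\sqrt8)}=0.2182.\tag{18}$$

For $T<T_f$, Eq. (13) gives $\lambda=0.184$ and $\lim G(j)=0.118$.

For $T_f<T\le T_2=\gamma/K(0.44)$ we have $0.44\le u(\beta\gamma)<u_-$. Eq. (6) then holds at $c=x_1$, so the limit state is the disordered Potts state at $K=\beta\gamma$. Its energy per bond is $-2p+\gamma[p-u(\beta\gamma)]$. The latent heat at $T_f$ is therefore $\gamma(p-u_-)=0.0131$ per bond. By part G, the specific heat jumps at $T_2$.

*For all $T\ge0.87$, correlations decay exponentially. A transition of the kind found in part G occurs at some $T_1>0.93$.*

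For $c<0$, monotonicity gives $P_A\ge5/8>p$, so $c(\beta)\ge0$. Suppose that the Fermi level is not subcritical. The product $v_0S$ decreases with $c$, and at $c=x_1$ it is less than $1$. We can therefore raise $c$ to a point of $[0,x_1)$ where $v_0S=8$. By the exclusion rule, it suffices to show that $P_A>0.6$ near that point.

At that point $v_1=4/v_0-v_0/2$, which decreases with $v_0$. The condition $w_0/w_1=e^{\beta\gamma}<1.401$ forces $v_0<1.94$. The condition $w_1\le w_0^{1/\sqrt2}$, which expresses $c\ge0$, forces $v_0>1.91$. Consequently

$$S>4.12,\qquad\frac S{8+S}>0.339,\qquad t>0.063,$$

and these strict inequalities persist for nearby $c$.

Put $g=w(\mathbf 1_A-0.6)$. With $\rho$ as in part D, we need $\rho(g)$ to be positive and bounded away from zero. The function $g$ is nonincreasing, equals $-0.6$ outside $A=\{0,\pm1\}$, and has sum $0.4(3+S)>2.848$ over $A$. Its mean under a nonincreasing law supported on $|\Delta|\le j$ is at least its uniform mean over that range. For $j=4,3,2,1$ these uniform means exceed $-0.019$, $0.064$, $0.329$ and $0.949$.

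Open bonds now carry the label $0$ or $1$. A three-bond path whose labels sum to $j\le3$ forces $|\Delta|\le j$. By Eq. (10), the six labels on the two paths are stochastically no larger than independent labels equal to $0$ with probability $0.063$, equal to $1$ with probability $0.276$, and closed otherwise. Some path therefore has sum at most $3$, $2$ or $1$ with probability exceeding $0.076$, $0.035$ or $0.007$, respectively. Hence

$$\rho(g)>-0.019+0.083\,(0.076)+0.265\,(0.035)+0.620\,(0.007)>0.0009 .$$

The Fermi level is thus subcritical for all $T\ge0.87$, and parts C and G apply in this range.

At high temperature $c(\beta)=0$, since $3/8<p<5/8$. At $T=0.93$, the choice $c=0$ would give $v_0S>8.1$, which we have just excluded. The Fermi level is therefore released from $x_2=0$ at some $T_1>0.93$.

The peak reported in Ref. [4] near $T=0.9$ thus lies in a range where the correlation length is finite, so no Kosterlitz–Thouless transition occurs there. Two points remain open at this concentration. We have not located $T_1$ more precisely, and our bounds do not cover $T_2<T<0.87$.

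## VI. Summary

The bond-ordering model is equivalent, in the thermodynamic limit, to a clock model whose cosine interaction is cut off at a self-consistent Fermi level. For every $q$, it is free of structural order at all temperatures exactly when the occupied fraction is at most the value $p_*(q)$ of Eq. (9). The concentration simulated in Ref. [4] slightly exceeds this value, and the structure there orders below $k_BT=0.2182\,J$.

Below the threshold, the proposal of Davatolhagh and Patton holds in a stronger form than their simulations could show. Bond ordering proceeds through true phase transitions while the correlation length stays finite, and the jumps in the specific heat and the bond susceptibilities are given by Eq. (16). The last transition, at a positive temperature $T_f$, leaves every occupied bond in its lowest level, with extensive entropy and no structural order. These are equilibrium results, and they make no statement about viscosity or relaxation times.

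## References

[1] G. Adam and J. H. Gibbs, J. Chem. Phys. **43**, 139 (1965).

[2] H. Tanaka, J. Phys.: Condens. Matter **10**, L207 (1998).

[3] P. Lazić and D. K. Sunko, arXiv:cond-mat/0103242.

[4] S. Davatolhagh and B. R. Patton, arXiv:cond-mat/0003059; see also Phys. Rev. B **64**, 224206 (2001).

[5] S. Davatolhagh, arXiv:cond-mat/0402214.

[6] M. E. Fisher, Phys. Rev. **176**, 257 (1968); M. F. Thorpe and D. Beeman, Phys. Rev. B **14**, 188 (1976); B. W. Southern and M. F. Thorpe, J. Phys. C **12**, 5351 (1979).

[7] L. Chayes, R. Kotecký and S. B. Shlosman, Commun. Math. Phys. **171**, 203 (1995).

[8] K. S. Alexander and L. Chayes, Commun. Math. Phys. **189**, 447 (1997); see also L. Chayes and J. Machta, Physica A **239**, 542 (1997).

[9] I. Armendáriz, P. A. Ferrari and N. Soprano-Loto, Stoch. Proc. Appl. **125**, 3879 (2015).

[10] O. Cohen-Alloro and R. Peled, arXiv:1711.00259.

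[11] H.-O. Georgii, *Gibbs Measures and Phase Transitions*, 2nd ed. (de Gruyter, Berlin, 2011), Chaps. 15 and 16.

[12] V. Beffara and H. Duminil-Copin, Probab. Theory Relat. Fields **153**, 511 (2012); H. Duminil-Copin, A. Raoufi and V. Tassion, Ann. Math. **189**, 75 (2019).

[13] A. Glazman and I. Manolescu, arXiv:2106.02403, Theorem 1.1; L. Coquille, H. Duminil-Copin, D. Ioffe and Y. Velenik, Probab. Theory Relat. Fields **158**, 477 (2014).

[14] H. Duminil-Copin, V. Sidoravicius and V. Tassion, Commun. Math. Phys. **349**, 47 (2017); H. Duminil-Copin, M. Gagnebin, M. Harel, I. Manolescu and V. Tassion, Ann. Sci. Éc. Norm. Supér. **54**, 1363 (2021).

[15] R. J. Baxter, J. Phys. C **6**, L445 (1973); J. Phys. A **15**, 3329 (1982).

[16] L. D'Alimonte, arXiv:2612.13690, Theorem 3 and Corollary 1.2. Eq. (2) follows from the latter by duality and the Edwards–Sokal coupling.

[17] F. Martinelli, E. Olivieri and R. H. Schonmann, Commun. Math. Phys. **165**, 33 (1994).

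[18] H.-O. Georgii, O. Häggström and C. Maes, in *Phase Transitions and Critical Phenomena*, Vol. 18 (Academic Press, London, 2001), Theorem 4.8.

[19] R. O. Davies and G. O. Jones, Adv. Phys. **2**, 370 (1953).
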